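\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title[The maximal size of consecutive prime biases]{The maximal size of consecutive prime biases and of sums of sawtooth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\La}{\mathcal{L}_1}
\newcommand{\Lb}{\mathcal{L}_2}
\newcommand{\Lc}{\mathcal{L}_3}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\begin{abstract}
The secondary term in the Lemke Oliver--Soundararajan conjecture on consecutive primes modulo $q$ is governed by a sum of sawtooth functions $C(k)$, whose maximum they predicted to be $(e^\gamma/2+o(1))\log\log q$. We prove the predicted lower bound for every prime $q$. We prove the predicted upper bound up to a factor $O(\log\log\log q)$, uniformly in $k$, for all but $Q^{o(1)}$ primes $q\le Q$. For almost all $q$ we obtain the predicted constant for all but $q^{\epsilon}$ values of $k$. The same results hold for the Fourier transform of Dedekind sums. We also show that Montgomery's conjectured bound for the error term in the mean of $\phi(n)$ holds, up to a triple logarithm, for all $x\le X$ outside a set of measure $\exp((\log X)^{2/3+\epsilon})$.
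\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $q$ be a large prime. Lemke Oliver and Soundararajan \cite{LOS1} conjectured an asymptotic expansion for the number of consecutive primes up to $x$ that lie in given classes $a$ and $b$ modulo $q$. When $a\not\equiv b$, the first term that distinguishes one pattern from another has relative size $c_2(q;(a,b))/\log x$. In \cite{LOS2} they showed that $c_2(q;(a,b))/q=C(b-a)+o(1)$, where
\[
C(k)=C(k;q)=\frac1{\phi(q)}\sum_{\chi\ne\chi_0 \bmod q}\overline{\chi}(k)L(0,\chi)L(1,\chi)A_{q,\chi},
\qquad A_{q,\chi}=\prod_{p\ne q}\Big(1-\frac{(1-\chi(p))^2}{(p-1)^2}\Big).
\]
The function $C(k)$ is real and odd, and its maximum measures the strongest bias among these patterns. They proved that
\begin{equation}\label{known}
\Big(\frac{e^\gamma}{4}-o(1)\Big)\log\log q\le \max_k C(k)\le(\log q)^{\frac23+o(1)},
\end{equation}
and conjectured that the truth is $(\frac{e^\gamma}{2}+o(1))\log\log q$. We close the gap in \eqref{known} to a triple logarithm for all $q$ outside a very sparse set. Below, a \emph{pair} $(q,k)$ consists of a prime $q\ge100$ and an integer $0<k<q$.

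\begin{theorem}\label{thm1}
Fix $0<\epsilon<\frac15$.

(1) For every large prime $q$, at least $q^{1-\epsilon}$ residues $k$ satisfy
\[
C(k)\ge \frac{e^\gamma}{2}\log\log q-O_\epsilon(1).
\]

(2) There is an absolute constant $A_0$ such that only $O(Q^{1/\log\log Q})$ pairs $(q,k)$ with $q\le Q$ satisfy
\[
|C(k;q)|>A_0\log\log q\,\log\log\log q .
\]

(3) For every large prime $q$, at most $q^{\frac12+\epsilon}$ residues $k$ satisfy
\begin{equation}\label{exceed}
|C(k;q)|>\Big(\frac{e^\gamma}{2}+\epsilon\Big)\log\log q .
\end{equation}
Moreover, \eqref{exceed} holds for only $O_\epsilon(Q^{1+\epsilon})$ pairs with $q\le Q$.
\end{theorem}

Part 1 is the lower bound in the conjecture. Parts 1 and 2 show that, for all primes $q\le Q$ with $O(Q^{1/\log\log Q})$ exceptions,
\[
\frac{e^\gamma}{2}\log\log q-O(1)\le\max_k C(k)\ll\log\log q\,\log\log\log q .
\]
For these $q$ the largest off-diagonal bias constant $c_2(q;(a,b))$ is therefore $q(\log\log q)^{1+o(1)}$. Part 3, applied with $\epsilon/2$, shows that for almost all $q$ at most $q^\epsilon$ residues satisfy \eqref{exceed}. Together with Part 1, this shows that the number of large values collapses exactly at the conjectured constant.

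We do not prove the full conjecture. The triple logarithm remains in Part 2, and we cannot show that the exceptional sets are empty.

A closely related object is the Fourier transform of the Dedekind sum. Put $\psi(x)=\{x\}-\frac12$ for $x\notin\mathbf Z$ and $\psi(x)=0$ for $x\in\mathbf Z$, write $e(x)=e^{2\pi ix}$, and let
\[
s_q(a)=\sum_{x\bmod q}\psi\Big(\frac xq\Big)\psi\Big(\frac{ax}q\Big),\qquad
\widehat s_q(t)=\frac1q\sum_{a\bmod q}s_q(a)e\Big(\frac{at}q\Big).
\]
The bounds \eqref{known} were proved in \cite{LOS2} for $\pi i\,\widehat s_q(t)$ as well.

\begin{theorem}\label{thm2}
All three parts of Theorem \ref{thm1} hold with $\pi i\,\widehat s_q(k)$ in place of $C(k;q)$.
\end{theorem}

Our method also applies to three classical error terms:
\begin{gather*}
R_\phi(x)=\sum_{n\le x}\phi(n)-\frac{3}{\pi^2}x^2,\qquad
R_\sigma(x)=\sum_{n\le x}\sigma(n)-\frac{\pi^2}{12}x^2,\\
R_4(x)=\#\{\mathbf n\in\mathbf Z^4:|\mathbf n|^2\le x\}-\frac{\pi^2}{2}x^2 .
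\end{gather*}
Walfisz \cite{Walfisz} bounded each by $x(\log x)^{2/3+o(1)}$, and Liu \cite{Liu} lowered the power of $\log\log x$ in the bound for $R_\phi$. Montgomery \cite{Montgomery} conjectured that $R_\phi(x)\ll x\log\log x$.

\begin{theorem}\label{thm3}
For each $\epsilon>0$ there is a constant $A_1$ such that the set of $x\in[100,X]$ with
\[
|R_\phi(x)|+|R_\sigma(x)|+|R_4(x)|>A_1\,x\log\log x\,\log\log\log x
\]
has Lebesgue measure $O_\epsilon(\exp((\log X)^{\frac23+\epsilon}))$.
\end{theorem}

For $R_\sigma$ and $R_4$ this bound is optimal apart from the triple logarithm. Indeed, both functions jump by $\gg n\log\log n$ at each of the $X^{1/2+o(1)}$ odd integers $n\in(X/2,X]$ that are divisible by every odd prime below $\frac12\log X$.

The main difficulty is the uniformity in $k$. A moment computation over all pairs $(q,k)$ contains a contribution from $k=0$ for each $q$, and so cannot readily exclude one bad residue for every modulus. We instead prove a mean value estimate over an \emph{arbitrary} set of rational numbers, which may be extremely sparse (Proposition \ref{key}), and apply it to the set of exceptions.

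The proof of that estimate separates the largest prime factor $p$ of each denominator, and keeps only a random sample of the smaller primes. The sample is small enough that we can afford to fix the residues modulo all its members. The residues modulo $p$ are then still well spread for most $p$, because a non-zero integer has few prime factors. This last observation is the one behind Gallagher's larger sieve \cite{Gallagher}. Conditioning on a random set of coordinates is familiar from correlation rounding \cite{RT}, and our moment calculation adapts \cite[Proposition 3.1]{LOS2}. For the very largest primes we use the method of Karatsuba \cite{Karatsuba}, as refined by Bourgain and Garaev \cite{BG}.

\subsection*{Organization} Section \ref{sec:first} collects preliminaries, and Section \ref{sec:key} proves the key estimate. Section \ref{sec:kloos} treats Kloosterman sums over primes. Theorems \ref{thm1} and \ref{thm2} are proved together in Section \ref{sec:proof}, and Theorem \ref{thm3} in Section \ref{sec:error}.

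\section{First steps}\label{sec:first}

Throughout, $X$ is large and
\[
\La=\log X,\qquad \Lb=\log\La,\qquad \Lc=\log\Lb .
\]
The letters $p,p',\ell,q$ denote primes. We write $P^+(n)$ for the largest prime factor of $n$, with $P^+(1)=1$, and $\overline n$ for the inverse of $n$ modulo $q$. The symbol $\E$ denotes an average.

Put $S(t;q)=\pi i\,\widehat s_q(t)$. We need some facts from \cite[Section 2]{LOS2}. By Lemma 2.1 there, for $q\nmid t$ and $N\ge1$,
\begin{equation}\label{Sformula}
S(t;q)=-\frac1{\phi(q)}\sum_{\chi\ne\chi_0}\overline\chi(t)L(0,\chi)L(1,\chi)
=\sum_{\substack{n\le N\\ q\nmid n}}\frac{\psi(t\overline n/q)}{n}+O\Big(\frac qN\Big).
\end{equation}
In particular $S(t;q)\ll\log q$. Next,
\[
A_{q,\chi}=C_0\sum_{u\ge1} a(u)\chi(2u),\qquad C_0=2\prod_{p\ne 2,q}\Big(1-\frac1{(p-1)^2}\Big),
\]
where $a$ is a fixed multiplicative function with $\sum_{u>U}|a(u)|\ll U^{-1/3}$. The convolution $b(n)=\sum_{uv=n}a(u)/v$ is supported on odd square-free $n$, and $b(p)=1/(p-2)$ for odd $p$. It follows that $C(k)\ll\log q$, and that for $X/2<q\le X$,
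\begin{equation}\label{CS}
C(k;q)=-C_0\sum_{u\le\La^3}a(u)\,S(k\overline{2u};q)+O(1).
\end{equation}
Mertens's theorem gives, for $3\le y<q$,
\begin{equation}\label{mertens}
C_0\sum_{P^+(n)\le y}b(n)=e^\gamma\log y+O(1),\qquad \sum_{P^+(n)\le y}\frac1n=e^\gamma\log y+O(1).
\end{equation}
Finally, \cite[Lemma 2.3]{LOS2} gives, for $1\le B<q$,
\begin{equation}\label{L2}
\sum_{0<k<q}\Big|C(k)+C_0\sum_{n\le B}b(n)\psi\Big(\frac{k\overline{2n}}q\Big)\Big|^2
+\sum_{0<t<q}\Big|S(t;q)-\sum_{n\le B}\frac{\psi(t\overline n/q)}n\Big|^2\ll \frac{q}{B^{3/4}} .
\end{equation}

Let $\xi$ be a rational number with denominator coprime to $n$. Write $\xi_n\in\{0,\dots,n-1\}$ for its residue modulo $n$, and set
\[
\Psi_n(\xi)=\psi\Big(\frac{\xi_n+1/2}{n}\Big).
\]
If $0<t<q$, $q\nmid n$ and $\xi=-t/q$, then $(q\xi_n+t)/n$ is an integer congruent to $t\overline n$ modulo $q$. Hence
\begin{equation}\label{recip}
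\psi(t\overline n/q)=\frac{\xi_n+t/q}{n}-\frac12=\Psi_n(-t/q)+O(1/n).
\end{equation}

\begin{lemma}\label{vaaler}
For each integer $H\ge1$ there are real trigonometric polynomials $g_1,g_2$ of degree at most $H$, with no constant term and with $|\widehat g_i(h)|\le 1/(2|h|)$, such that
\[
|\psi(x)-g_1(x)|\le g_2(x)+\frac1{2H+2}.
\]
Moreover, for all real $x$ and all integers $u\ge1$,
\begin{equation}\label{avg}
\Big|\frac1u\sum_{j\bmod u}g_i\Big(x+\frac ju\Big)\Big|\le\frac2u .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is Vaaler's theorem \cite[Theorem 18]{Vaaler}, in which
\[
g_2(x)=\frac1{2H+2}\sum_{0<|h|\le H}\Big(1-\frac{|h|}{H+1}\Big)e(hx).
\]
The average in \eqref{avg} retains only the frequencies divisible by $u$. It therefore vanishes if $u>H$, and for $g_2$ it is at most $1/u$ in size. Since $\sum_{j\bmod u}\psi(x+j/u)=\psi(ux)$, for $g_1$ and $u\le H$ it is at most $\frac1{2u}+\frac1u+\frac1{2H+2}\le\frac2u$ in size.
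\end{proof}

In particular, for any weights $w_j\ge0$ and real numbers $x_j$,
\begin{equation}\label{ET}
\Big|\sum_jw_j\psi(x_j)\Big|\ll\frac1H\sum_jw_j+\sum_{h\le H}\frac1h\Big|\sum_jw_je(hx_j)\Big|.
\end{equation}

\section{A key estimate}\label{sec:key}

\begin{proposition}\label{key}
Let $Y\ge\La^2$. Let $\XX$ be a set of at least $Y^{\Lb^3}$ rational numbers $u/v$, where $|u|\le X$, $1\le v\le X$, and $v$ has no prime factor up to $2Y$. Let $c(n)$ be real numbers with $|c(n)|\le1/n$, supported on square-free $n$ with $P^+(n)\le Y$.

(1) We have
\[
\E_{\xi\in\XX}\Big|\sum_nc(n)\Psi_n(\xi)\Big|\ll\Lb+\Lc\log\log Y .
\]

(2) Fix $0<\eta\le1$. If also $c(n)=0$ whenever $P^+(n)\le\La^{1+\eta}$, then the same average is
\[
\ll_\eta\Lb^{1-\eta/4}+\Lc\log\log Y .
\]
\end{proposition}

Since $|\XX|\le3X^2$, the hypotheses force $Y\le X^{o(1)}$. We first treat one dyadic range of the largest prime factor. Let $\La\le P\le Y$, and let $\E_p$ denote the average over the primes $p\in(P,2P]$. For each such $p$ let $c_p(m)$ be real, with $|c_p(m)|\le1/m$, and supported on square-free $m$ with $P^+(m)\le P$. Put
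\[
G_p(\xi)=\sum_mc_p(m)\Psi_{pm}(\xi),\qquad \kappa=\Lb^2 .
\]

\begin{lemma}\label{block}
For every even integer $r$ with $2\le r\le\Lb$,
\[
\E_p\E_{\xi\in\XX}|G_p(\xi)|\ll\La^{1/r}\Big(\log r+\Big(\frac{\kappa\log P}{P}\Big)^{1/r}\log P\,\log\log P\Big).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{vaaler} with $H=\lceil\log P\rceil$. Since $\sum_m|c_p(m)|\ll\log P$, the term $1/(2H+2)$ contributes $O(1)$. So it suffices to prove the bound when $\Psi_n(\xi)$ is replaced by
\[
g_{(n)}(\xi)=g\Big(\frac{\xi_n+1/2}{n}\Big),
\]
where $g$ is $g_1$ or $g_2$. (For $g_2$ we use the coefficients $|c_p(m)|$.) We keep the name $G_p$. Note that $|g|\le2$ and $\sum_h|\widehat g(h)|\ll\log\log P$. In this proof $K$ denotes an absolute constant, not always the same.

\smallskip
\emph{Step 1: sampling the smaller primes.}
Select each prime $\ell\le P$ independently with probability $\pi_\ell=\min(1,\kappa/\ell)$, and let $D$ be the product of the selected primes. Define $w$ multiplicatively on square-free integers by
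\[
w(\ell)=\frac1{\ell\pi_\ell}=\max\Big(\frac1\ell,\frac1\kappa\Big).
\]
Then $m\mid D$ with probability $1/(mw(m))$. Thus $G_p=\E_DG_{p,D}$, where
\[
G_{p,D}(\xi)=\sum_{m\mid D}w_p(m)g_{(pm)}(\xi),\qquad w_p(m)=mc_p(m)w(m),\qquad |w_p(m)|\le w(m).
\]
Put $W=\prod_{\ell\mid D}(1+w(\ell))$, so that $|G_{p,D}|\le2W$.

For $\ell\le r$ we have $\pi_\ell=1$ and $w(\ell)=1/\ell$. For $\ell>r$ we have $rw(\ell)\le1$, and so
\begin{equation}\label{taylor}
(1+w(\ell))^r\le1+rw(\ell)+r^2w(\ell)^2 .
\end{equation}
Also
\begin{equation}\label{wsum}
\sum_{r<\ell\le P}\pi_\ell\, w(\ell)^2=\sum_{r<\ell\le P}\frac{w(\ell)}{\ell}\ll\frac1r+\frac{\Lb}{\kappa}\ll\frac1r .
\end{equation}
These estimates give
\begin{equation}\label{Wmom}
\E_DW^r\le\prod_{\ell\le r}\Big(1+\frac1\ell\Big)^r\exp\Big(\sum_{r<\ell\le P}\frac r\ell+O(r)\Big)\le(K\log P)^r .
\end{equation}

Next,
\[
\E_DD^{1/\log P}\le\exp\Big(2\sum_{\ell\le P}\pi_\ell\frac{\log\ell}{\log P}\Big)\le e^{3\kappa},
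\]
so $D>P^{4\kappa}$ with probability at most $e^{-\kappa}$. By Cauchy--Schwarz and \eqref{Wmom} with exponent $2$, such $D$ contribute $O(e^{-\kappa/2}\log P)=O(1)$ to the quantity we are bounding. From now on we consider only $D\le P^{4\kappa}$. For these $PD\le|\XX|$.

\smallskip
\emph{Step 2: fixing the residue modulo $D$.}
Split $\XX$ into its non-empty classes $\XX_\beta=\{\xi\in\XX:\xi_D=\beta\}$. For $\xi\in\XX_\beta$ there is a unique $s$ modulo $p$ with $\xi\equiv\beta+Ds$ modulo $pD$. Then $G_{p,D}(\xi)=\Gamma_{p,\beta}(s)$, where
\[
\Gamma_{p,\beta}(s)=\sum_{m\mid D}w_p(m)\,g\Big(\frac{\beta+1/2}{pm}+\frac Dm\cdot\frac sp\Big).
\]
Let $\nu_{p,\beta}(s)$ be the proportion of $\XX_\beta$ that gives rise to $s$. Thus $\sum_s\nu_{p,\beta}(s)^2$ is the probability that two independent random elements of $\XX_\beta$ are congruent modulo $p$.

Distinct elements $u/v$ and $u'/v'$ are congruent modulo $p$ only if $p$ divides $uv'-u'v$, a non-zero integer of size at most $2X^2$. This happens for $O(\La/\log P)$ of the $\gg P/\log P$ primes $p$. Therefore
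\begin{equation}\label{collision}
\E_p\sum_\beta\frac{|\XX_\beta|}{|\XX|}\,p\sum_s\nu_{p,\beta}(s)^2
\ll\sum_\beta\frac{|\XX_\beta|}{|\XX|}\Big(\frac P{|\XX_\beta|}+\La\Big)\le\frac{PD}{|\XX|}+\La\ll\La .
\end{equation}
Applying H\"older's inequality, and then Cauchy--Schwarz in $(p,\beta,s)$ with \eqref{collision}, we obtain
\begin{equation}\label{transfer}
\big(\E_p\E_\xi|G_{p,D}(\xi)|\big)^r\le\big(\E_p\E_\xi|G_{p,D}(\xi)|^{r/2}\big)^2\ll\La M_D,
\end{equation}
where
\[
M_D=\E_p\max_\beta\frac1p\sum_{s\bmod p}\Gamma_{p,\beta}(s)^r .
\]

\smallskip
\emph{Step 3: the complete moment.}
Expanding $g$ in its Fourier series, we find
\[
\frac1p\sum_{s\bmod p}\Gamma_{p,\beta}(s)^r=\sum_{m_1,\dots,m_r\mid D}\ \sum_{\substack{h_1,\dots,h_r\\ p\mid\Delta}}e\Big(\frac{(\beta+1/2)\Delta}{pD}\Big)\prod_{i=1}^rw_p(m_i)\widehat g(h_i),
\qquad \Delta=\sum_{i=1}^r\frac{h_iD}{m_i}.
\]
If $\Delta\ne0$, then $|\Delta|\le rHD\le P^{5\kappa}$, so at most $5\kappa$ of our primes $p$ divide $\Delta$. Bounding these terms in absolute value, which removes the dependence on $\beta$, we see that they contribute to $M_D$ at most
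\begin{equation}\label{offdiag}
\frac{\kappa\log P}{P}\,(KW\log\log P)^r .
\end{equation}

For given $m_1,\dots,m_r$, the terms with $\Delta=0$ sum to $\prod_i w_p(m_i)$ times
\[
\mathcal B(m_1,\dots,m_r)=\frac1D\int_0^D\prod_{i=1}^rg(x/m_i)\,dx .
\]
Let $u_i$ be the product of the primes that divide $m_i$ and no other $m_j$. Replacing $x$ by $x+j_iD/u_i$ changes only the $i$-th factor of the integrand, and $D/m_i$ is coprime to $u_i$. Averaging over $j_i$ modulo $u_i$ for each $i$, and using \eqref{avg}, gives $|\mathcal B|\le2^r/(u_1\cdots u_r)$. So the terms with $\Delta=0$ contribute to $M_D$ at most
\begin{equation}\label{diag}
2^r\prod_{\ell\mid D}\Big((1+w(\ell))^r-rw(\ell)+\frac{rw(\ell)}\ell\Big).
\end{equation}
The factor for $\ell\le r$ is at most $(1+1/\ell)^r$. By \eqref{taylor}, the factor for $\ell>r$ is at most $1+2r^2w(\ell)^2$. Hence, by \eqref{wsum}, the expectation of \eqref{diag} over $D$ is at most $(K\log r)^r$. By \eqref{Wmom}, the expectation of \eqref{offdiag} is at most
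\[
\frac{\kappa\log P}{P}(K\log P\,\log\log P)^r .
\]
The lemma follows on taking $r$-th roots in \eqref{transfer} and averaging over $D$ with H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The terms with $P^+(n)\le\La^2$ trivially contribute $O(\Lb)$, so Part 1 follows from Part 2 with $\eta=1$.

For Part 2, group the terms according to the interval $(P,2P]$ containing $P^+(n)$, where $P=2^j\La^{1+\eta}<Y$. The $n$ with two or more prime factors in this interval have $\sum1/n\ll1/\log P$. The remaining terms add up to $\sum_pG_p(\xi)/p$, with $c_p(m)=p\,c(pm)$. The group therefore contributes
\[
\ll\frac1{\log P}\big(1+\E_p\E_\xi|G_p(\xi)|\big).
\]

If $\log P>\Lb^2$, apply Lemma \ref{block} with an even $r\in[\Lb/2,\Lb]$. Then $\La^{1/r}\ll1$ and $(\kappa\log P/P)^{1/r}\le\exp(-\frac12\sqrt{\log P})$, so $\E_p\E_\xi|G_p|\ll\Lc$. These $P$ contribute $O(\Lc\log\log Y)$ in all.

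If $\log P\le\Lb^2$, write $P=\La^{1+\theta}$ with $\theta\ge\eta$, and take an even $r\in[2\Lb/\Lc,\,3\Lb/\Lc]$. Then
\[
\La^{1/r}\le\Lb^{1/2},\qquad(\La/P)^{1/r}\le\Lb^{-\theta/3},\qquad(\kappa\log P)^{1/r}\ll1 .
\]
Lemma \ref{block} now gives
\[
\E_p\E_\xi|G_p|\ll\Lb^{1/2}\Lc+(1+\theta)\Lb^{1-\theta/3}\Lc\ll\Lb^{1-\eta/3}\Lc .
\]
The sum of $1/\log P$ over these $P$ is $O(\Lc)$, and the proposition follows.
\end{proof}

\section{Kloosterman sums over primes}\label{sec:kloos}

In this section and the next, $X=2Q$. A \emph{family} is a set $\XX$ of fractions $t/q$ with $q\in(Q,2Q]$ prime and $0<t<q$. Given positive integers $h,u\le Q$, we may replace every numerator $t$ by the residue of $th\overline u$ modulo $q$. We call the result a \emph{dilate} of $\XX$. It is a family with the same size and the same denominators.

By \eqref{recip}, Proposition \ref{key} holds for every family of size at least $Y^{\Lb^3}$, with $\psi(t\overline n/q)$ in place of $\Psi_n(\xi)$.

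For $\La^2\le P\le Q$, let $J_r(P;q)$ count the solutions of
\[
\overline{p_1}+\dots+\overline{p_r}\equiv\overline{p_{r+1}}+\dots+\overline{p_{2r}}\pmod q
\]
in primes $p_i\in(P,2P]$ with $p_i\le Q$. The first bound below is a form of \cite[Theorem 6]{BG}.

\begin{lemma}\label{energy}
For $r\le P$,
\begin{equation}\label{J1}
\frac{\sqrt q\,J_r(P;q)}{P^{2r}}\le(8r)^r\Big(\frac{\sqrt q}{P^r}+\frac{P^{r-1}}{\sqrt q}\Big).
\end{equation}
If $P^{r-1}\le Q<P^r$, then
\begin{equation}\label{J2}
\sum_{Q<q\le2Q}J_r(P;q)\ll r!\,P^{2r}.
\end{equation}
\end{lemma}

\begin{proof}
Since $r<p_i$, the rational number $1/p_1+\dots+1/p_r$ determines the $p_i$ up to order. It has the form $v/u$ with $u\le U=(2P)^r$ and $v\le V=r(2P)^{r-1}$.

Consider the distinct numbers of this form in one residue class modulo $q$, and order the points $(u,v)$ by slope. Consecutive points span with the origin a triangle of area at least $q/2$. These triangles lie in $[0,U]\times[0,V]$ and have disjoint interiors, so there are at most $1+2UV/q$ points. Hence $J_r\le r!P^r(1+2UV/q)$, which gives \eqref{J1}.

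For \eqref{J2}, note that $r\le 2\La/\log P\le P$. At most $r!P^r$ tuples give an equality of rational numbers, and these contribute at most $Qr!P^r\le r!P^{2r}$. For any other tuple, $q$ must divide a non-zero integer of size at most $r(2P)^{2r}\le Q^5$. So each such tuple is counted at most five times.
\end{proof}

Our first application concerns very large primes. Set
\begin{equation}\label{params}
\lambda=\Lb^5,\qquad Y=X^{1/\lambda},\qquad Z=\exp(\Lb^{17}),\qquad\delta=\lambda^{-2}.
\end{equation}
Call a prime $p\in(Y,Q]$ \emph{bad} if $|j\log p-\frac12\La|\le\delta\La$ for some integer $j\ge1$, and \emph{good} otherwise. Only $j\le\lambda$ can occur, so Mertens's theorem gives
\begin{equation}\label{bad}
\sum_{p\text{ bad}}\frac1p\ll\lambda\Big(\delta+\frac1{\log Y}\Big)\ll\frac1\lambda .
\end{equation}

\begin{lemma}\label{bilinear}
Let $Z\le P_1\le Q$ and $Y\le P_2\le Q$. For each good $p\in(P_2,2P_2]$, let $I(p)$ be an interval contained in $(P_1,2P_1]\cap[1,Q]$. If $Q<q\le2Q$ and $q\nmid t$, then
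\[
\sum_{\substack{P_2<p\le2P_2\\ p\text{ good}}}\ \sum_{p'\in I(p)}\frac{e(t\,\overline{pp'}/q)}{pp'}\ll\La^{-10}.
\]
\end{lemma}

\begin{proof}
We may assume that $(P_2,2P_2]$ contains a good prime. Detect the condition $p'\in I(p)$ by Fourier inversion, at the cost of a factor $O(\La)$. It then suffices to show that $\Sigma\ll P_1P_2\La^{-11}$, where
\[
\Sigma=\sum_{p'}\sum_p\alpha_{p'}\beta_p\,e(t\,\overline{pp'}/q),\qquad|\alpha_{p'}|,|\beta_p|\le1,
\]
and $p'\in(P_1,2P_1]$ and $p\in(P_2,2P_2]$ run over primes up to $Q$.

Choose $r_i$ with $P_i^{r_i-1}\le\sqrt q<P_i^{r_i}$. Then $r_i\le2\La/\log Z$ for $i=1,2$, and $r_2\le2\lambda$. Let $\rho(z)$ count the representations of $z$ modulo $q$ as a sum of $r_2$ terms $\overline p$. H\"older's inequality gives, for suitable $|\varepsilon_{p'}|=1$,
\[
|\Sigma|^{r_2}\le P_1^{r_2-1}\sum_{z\bmod q}\rho(z)\Big|\sum_{p'}\varepsilon_{p'}e(tz\overline{p'}/q)\Big| .
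\]
We have $\sum_z\rho(z)\le P_2^{r_2}$ and $\sum_z\rho(z)^2=J_{r_2}(P_2;q)$. The sum over $z$ of the $2r_1$-th power of the inner absolute value is at most $qJ_{r_1}(P_1;q)$. A second use of H\"older's inequality therefore yields
\[
\Big(\frac{|\Sigma|}{P_1P_2}\Big)^{2r_1r_2}\le\prod_{i=1}^2\frac{\sqrt q\,J_{r_i}(P_i;q)}{P_i^{2r_i}} .
\]

Now apply \eqref{J1}. The last factor there is at most $2$ for $i=1$. For $i=2$ it is at most $2X^{-\delta/2}$, because the existence of a good prime in $(P_2,2P_2]$ gives $|j\log P_2-\frac12\log q|\ge\delta\La/2$ for $0\le j\le2\lambda$. Also $(8r_i)^{r_i}\le X^{O(\Lb/\log Z)}=X^{o(\delta)}$. So the product is at most $X^{-\delta/4}$, and
\[
\frac{|\Sigma|}{P_1P_2}\le\exp\Big(-\frac{\delta\La}{8r_1r_2}\Big)\le\exp\Big(-\frac{\delta\log Z}{32\lambda}\Big)=\exp(-\Lb^2/32).\qedhere
\]
\end{proof}

The second application needs a much bigger family. Fix $0<\epsilon<1$. Call a family $\XX$ \emph{large} if $|\XX|\ge Q^{1+\epsilon}$, or if it has a single denominator and $|\XX|\ge Q^{1/2+\epsilon}$.

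\begin{lemma}\label{linear}
Let $\XX$ be large, let $\La^{40/\epsilon}\le P\le Q$, and let $I\subset(P,2P]\cap[1,Q]$ be an interval. Then
\[
\E_{t/q\in\XX}\Big|\sum_{p\in I}\frac{e(t\overline p/q)}p\Big|\ll\La^{-5}.
\]
\end{lemma}

\begin{proof}
By H\"older's inequality and orthogonality, the $2r$-th power of the left side is at most $|\XX|^{-1}P^{-2r}\sum_qqJ_r(P;q)$, where $q$ runs over the denominators of $\XX$. In the first case of the definition, take $P^{r-1}\le Q<P^r$ and use \eqref{J2}. In the second, take $P^{r-1}\le\sqrt q<P^r$ and use \eqref{J1}. Either way we get $O((8r)^rQ^{-\epsilon})$ with $r\le2\La/\log P$. Since $(8r)^r\le X^{3\epsilon/40}$, the left side is $\ll X^{-\epsilon/(4r)}\le P^{-\epsilon/8}\le\La^{-5}$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proof}

\begin{proof}[Proof of Part 1]
Put $y=\frac\epsilon2\log q$, and let $L=q^{\epsilon/2+o(1)}$ be the least common multiple of the integers up to $y$. Let $J=\lfloor q/L\rfloor$ and $B=\sqrt q$. We average over $t=Lj$ with $1\le j\le J$.

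For $n\le B$, the residue of $-Lj/q$ modulo $n$ runs periodically through the multiples of $(n,L)$. So \eqref{recip} gives
\[
\E_{j\le J}\,\psi(Lj\overline n/q)=-\frac{(n,L)}{2n}+O\Big(\frac1n+\frac nJ\Big).
\]
By \eqref{L2} and Cauchy--Schwarz, replacing $C(2Lj)$ and $S(Lj;q)$ by their truncations at $B$ changes their averages by $O((LB^{-3/4})^{1/2})=o(1)$. The main terms above all have the same sign, so we may keep only those with $n\mid L$. This gives
\[
\E_{j\le J}\,C(2Lj)\ge\frac{C_0}2\sum_{n\mid L}b(n)-O(1),\qquad
\E_{j\le J}\,S(-Lj;q)\ge\frac12\sum_{n\mid L}\frac1n-O(1).
\]

Both right sides equal $\frac{e^\gamma}2\log y+O(1)$ by \eqref{mertens}. For the second, note that each Euler factor at $p\le y$ is truncated with relative error less than $1/y$, and that $\pi(y)/y\ll1/\log y$. Since $C$ and $S$ are $O(\log q)$, in each case at least $\gg J/\log q$ values of $j$ give a value exceeding this lower bound minus $1$. That is more than $q^{1-\epsilon}$ values when $q$ is large.
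\end{proof}

\begin{proof}[Proof of Part 2]
We use the parameters \eqref{params}. We shall show that every family with $|\XX|\ge Y^{\Lb^3}=X^{1/\Lb^2}$ satisfies
\begin{equation}\label{goal}
\E_{t/q\in\XX}|S(t;q)|\ll\Lb\Lc .
\end{equation}
Applying \eqref{goal} to dilates of $\XX$ and using \eqref{CS}, we get the same bound for $C(t;q)$. If $A_0$ is large enough, the exceptional pairs with $Q<q\le2Q$ must therefore number fewer than $X^{1/\Lb^2}$. Summing over dyadic ranges then proves Part 2.

Use \eqref{Sformula} with $N=Q$, and write each $n$ as $l^2$ times a square-free number. Since $\sum l^{-2}$ converges and we may pass to dilates, it is enough to prove \eqref{goal} for the sum
\[
\sum_{n\le N}\frac{\mu^2(n)}n\,\psi(t\overline n/q),
\]
uniformly for $N\le Q$. Write $p=P^+(n)$, and divide the terms into four classes.

(i) \emph{Terms with $p\le Y$.} These contribute $O(\Lb\Lc)$ on average, by Proposition \ref{key}(1).

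(ii) \emph{Terms with $p>Y$ and $p$ bad.} Write $n=uv$, where $u$ is the product of the prime factors of $n$ exceeding $Y$. For fixed $u$, apply Proposition \ref{key}(1) to the sum over $v$ and a dilate of $\XX$. This gives $O(\Lb\Lc/u)$. By \eqref{bad},
\[
\sum_u\frac1u\le\sum_{p\text{ bad}}\frac1p\prod_{Y<\ell\le Q}\Big(1+\frac1\ell\Big)\ll1 .
\]

(iii) \emph{Terms with $p>Y$, $p$ good and $P^+(n/p)\le Z$.} For fixed $p$, apply Proposition \ref{key}(1), with $Z$ in place of $Y$, to a dilate of $\XX$. This gives $O((\Lb+\Lc^2)/p)=O(\Lb/p)$. Since $\sum_{Y<p\le Q}1/p\ll\Lc$, the total is $O(\Lb\Lc)$.

(iv) \emph{Terms with $p>Y$, $p$ good and $p'=P^+(n/p)>Z$.} Write $n=mp'p$, and apply \eqref{ET} with $H=\lceil\La\rceil$. For fixed $m$ and $p$, the prime $p'$ runs over an interval. Split $p$ and $p'$ into dyadic ranges and apply Lemma \ref{bilinear} with numerator $ht\overline m$. For each individual $t/q$, these terms contribute
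\[
\ll1+\sum_{h\le H}\frac1h\sum_{m\le Q}\frac1m\,\La^2\La^{-10}\ll1 .
\]

Together these four estimates prove \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Part 3]
Let $y=\La^{1+\epsilon}$, and put
\[
F(t;q)=\sum_{P^+(n)\le y}\frac{\psi(t\overline n/q)}n .
\]
We claim that every large family satisfies
\begin{equation}\label{smooth}
\E_{t/q\in\XX}|S(t;q)-F(t;q)|\ll_\epsilon\Lb^{1-\epsilon/4}.
\end{equation}
Again use \eqref{Sformula} with $N=Q$. By Rankin's trick, the terms of $F$ with $n>Q$ contribute $O(Q^{-1/\log y}\log y)=O(1)$. It remains to bound the terms with $n\le Q$ and $P^+(n)>y$.

If $P^+(n)>\La^{40/\epsilon}$, write $n=mp$ with $p=P^+(n)$, so that $p$ runs over an interval for fixed $m$. Apply \eqref{ET} with $H=\lceil\La\rceil$, split $p$ into dyadic ranges, and apply Lemma \ref{linear} to dilates of $\XX$. These terms contribute $O(1+\Lb\La^2\La^{-5})=O(1)$ on average.

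If $y<P^+(n)\le\La^{40/\epsilon}$, write $n=l^2m$ with $m$ square-free. The terms with $l>y$ contribute $O(\La/y)=O(1)$. For each $l\le y$, apply Proposition \ref{key}(2), with $\eta=\epsilon$ and $Y=\La^{40/\epsilon}$, to the sum over $m$ and a dilate of $\XX$. This gives $O(l^{-2}(\Lb^{1-\epsilon/4}+\Lc^2))$, and \eqref{smooth} follows.

By \eqref{mertens}, $|F(t;q)|\le\frac{e^\gamma}2\log y+O(1)$. Hence
\begin{equation}\label{sharp}
\E_{t/q\in\XX}|S(t;q)|\le\Big(\frac{e^\gamma}2(1+\epsilon)+o(1)\Big)\Lb .
\end{equation}

To treat $C(t;q)$, apply \eqref{smooth} to dilates of $\XX$ to replace $S$ by $F$ in \eqref{CS}. Since $F\ll\Lb$ and $\sum_{u>y}|a(u)|\ll y^{-1/3}$, we may then change the range of $u$ to $P^+(u)\le y$, with error $O(1)$. The resulting sum is
\[
-C_0\sum_{P^+(n)\le y}b(n)\psi(t\overline{2n}/q),
\]
which by \eqref{mertens} is at most $\frac{e^\gamma}2\log y+O(1)$ in size. So \eqref{sharp} also holds for $C(t;q)$.

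As $e^\gamma/2<1$, when $Q$ is large no large family can consist entirely of pairs satisfying \eqref{exceed}, or its analogue for $S$. This gives the bound for a single $q$. Summing over dyadic ranges gives the bound for pairs.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec:error}

Here the large primes are handled by the following special case of an estimate of Matom\"aki, Radziwi{\l}{\l}, Shao, Tao and Ter\"av\"ainen \cite[Proposition 1.12(i)]{MRSTT}, which rests on Vinogradov's method.

\begin{lemma}\label{vino}
Let $\eta,A>0$, let $P\ge2$, and let $I\subset[P,2P]$ be an interval. If $V$ is real and $|V|\le\exp((\log P)^{3/2-\eta})$, then
\[
\sum_{p\in I}e(V/p)=\int_Ie(V/z)\frac{dz}{\log z}+O_{\eta,A}\big(P(\log P)^{-A}\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm3}]
Jacobi's four square theorem gives $R_4(x)=8R_\sigma(x)-32R_\sigma(x/4)+1$, so it suffices to treat $R_\phi$ and $R_\sigma$. Each of these varies by $O(x)$ on an interval $[j,j+1)$. It is thus enough to count the exceptional half-integers $x=j+\frac12$ in $(X/2,X]$, and to sum over dyadic ranges. We may assume that $\epsilon$ is small.

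Let $f=\mu$ in the case of $R_\phi$, and $f=1$ in the case of $R_\sigma$. The summatory function equals $\frac12\sum_{n\le x}f(n)\lfloor x/n\rfloor(\lfloor x/n\rfloor+1)$, so the error term is
\[
-x\sum_{n\le x}\frac{f(n)}n\psi(x/n)+O(x)=-xT(x)+O(x\Lb),
\qquad T(x)=\sum_{n\le X/\La^4}\frac{f(n)}n\psi(x/n).
\]
In this proof we put $Y=\exp(\La^{2/3+\epsilon/2})$.

Consider first the terms with $p=P^+(n)>Y$, and write $n=mp$. For fixed $m$, the non-zero terms have $p$ in an interval, and $f(mp)$ is constant there. Apply \eqref{ET} with $H=\lceil\La\rceil$, and split $p$ into dyadic ranges $(P,2P]$ with $P\ge Y$. Lemma \ref{vino} applies with $V=hx/m$, for a small $\eta$ depending on $\epsilon$. Since $V/P\ge\La^4/2$, the integral is $O(P\La^{-4})$ by the first derivative test. Partial summation gives $\sum_{p\in I}e(V/p)/p\ll_\epsilon\La^{-4}$. Summing over $h$, $m$ and $P$, we find that these terms contribute $O_\epsilon(1)$ to $T(x)$, for every $x$.

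Now suppose that there are at least $2\La^2Y^{\Lb^3}$ exceptional half-integers. Among them choose a set $\mathcal E$ of at least $Y^{\Lb^3}$ that are spaced at least $\La^2$ apart. In the terms with $P^+(n)\le Y$, write $n=l^2m$ with $m$ square-free. Those with $l>\La$ contribute $O(1)$. For each $l\le\La$, the integers $\lfloor x/l^2\rfloor$ with $x\in\mathcal E$ are distinct, and
\[
\psi\Big(\frac{x}{l^2m}\Big)=\Psi_m\big(\lfloor x/l^2\rfloor\big)+O(1/m).
\]
Apply Proposition \ref{key}(1) to this set of integers and sum over $l$. We obtain $\E_{x\in\mathcal E}|T(x)|\ll_\epsilon\Lb\Lc$, which is a contradiction once $A_1$ is large enough. So the number of exceptional half-integers is less than
\[
2\La^2Y^{\Lb^3}\le\exp\big(\La^{2/3+3\epsilon/4}\big)
\]
for large $X$, and the theorem follows.
\end{proof}

\end{document}
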